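\documentclass[preprint,10pt]{elsarticle}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\proofof}[1]{\par\noindent{\bf Proof of #1.}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\hq}{/\!\!/}

\begin{document}

\begin{frontmatter}

\title{Canonical blow-ups of Grassmannians as universal families:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Massarenti and Wu showed that, over every algebraically closed field, the Hilbert quotients of the Lagrangian and orthogonal Grassmannians by $\Gm$ are the spaces of complete quadrics and complete skew-forms, and that the universal families are smooth blow-ups of these Grassmannians. We give a short proof that treats both cases and the ordinary Grassmannians at once, over $\ZZ$. It uses no explicit atlas of the blow-ups, no classification of the degenerate fibers, and no deformation theory. Smoothness is an induction on the rank, flatness is a dimension count, and the morphism to the Hilbert scheme is a closed immersion because it is a proper monomorphism. We also recover the normal crossing boundary and the toroidal structure of the two isotropic families.
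\end{abstract}

\begin{keyword}
Hilbert quotients \sep complete quadrics \sep complete skew-forms \sep Kausz compactifications \sep blow-up
\end{keyword}

\end{frontmatter}

\section{Introduction}

Complete collineations and complete quadrics were invented for the needs of enumerative geometry. Their parameter spaces were constructed in \cite{Ty,Va,La}, among other works, and are basic examples of wonderful compactifications \cite{DP}. Thaddeus \cite{Th} found in characteristic zero that these spaces, together with the spaces of complete skew-forms, are Hilbert quotients of ordinary, Lagrangian and orthogonal Grassmannians by a one-dimensional torus. Fang and Wu \cite{FW} identified the universal family in the ordinary case with a blow-up of the Grassmannian, generalizing the Kausz compactification \cite{Ka} of the general linear group. Fang, Massarenti and Wu \cite{FMW} settled the two isotropic cases. Both papers allow any characteristic.

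The proof in \cite{FMW} has three stages. It first covers the blow-up by explicit Mille Cr\^epes charts, with a second type of chart to reach characteristic $2$. It then computes in these charts that the fibers are chains of rational curves, and obtains a bijective morphism onto the Hilbert quotient. Finally it shows that the quotient is smooth by deforming the chains, following Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{ORSW}. Over $\mathbb C$ one can shorten the last stage by quoting the theorem of Thaddeus, as in \cite[Proposition 2.24]{FMW2}. The deformation-theoretic approach is developed further in \cite{OS}.

The purpose of this paper is to prove the same theorem without these computations and without the third stage.
\smallskip

We first fix the objects. Let $V,V'$ be free $\ZZ$-modules of finite rank with chosen bases. In the isotropic cases $V$ has rank $n$ and $V'=V^*$ carries the dual basis. We consider three kinds of smooth projective schemes $X$ over $\ZZ$.
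\begin{enumerate}
\item[(G)] $X=\mathbf{Gr}(r,V\oplus V')$ with $1\le r\le\min({\rm rk}\,V,{\rm rk}\,V')$, and $E_k=\bigwedge^{r-k}V\otimes\bigwedge^kV'$.
\item[(L)] $X=\mathbf{LG}(V\oplus V^*)$ with $r=n\geq1$, and $E_k=\bigwedge^{n-k}V\otimes\bigwedge^kV^*$.
\item[(O)] $X=\mathbf{OG}^+(V\oplus V^*)$, the component containing $V$, with $r=[n/2]\ge1$, and $E_k=\bigwedge^{2k}V^*$.
\end{enumerate}
The Pl\"ucker or spinor embedding places $X$ in the space of lines $\PP(E_0\oplus\cdots\oplus E_r)$. Write its points as $x=[x_0+\cdots+x_r]$. The $\Gm$-action $t\cdot(v,v')=(v,tv')$ becomes $t\cdot x=[\sum t^kx_k]$. On the open set $X^\circ$ where no $x_k$ vanishes we have the invariant morphism
\[
f:X^\circ\longrightarrow\prod_{k=0}^r\PP(E_k),\qquad x\longmapsto([x_0],\dots,[x_r]).
\]
Let $\cM$ be the closure of its image and $\cT\subset X\times\cM$ the closure of its graph. These are integral projective schemes, with projections
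\[
\rho:\cT\longrightarrow X,\qquad \pi:\cT\longrightarrow\cM.
\]
We write points of $\cT$ as $(x,q)$ with $q=(q_0,\dots,q_r)$. The closed conditions $x_k\in q_k$ hold on $\cT$, and $\rho$ is an isomorphism over $X^\circ$.

In \cite{FMW} the morphism $\pi$ is written $\mathcal{TL}(V)\to\mathcal{ML}(V)$ in case (L) and $\mathcal{TO}(V)\to\mathcal{MO}(V)$ in case (O). In these two cases the locus $x_0\ne0$ is the space of symmetric, respectively alternating, matrices, and $x_k$ is the vector of $k\times k$ minors, respectively of principal $2k\times2k$ Pfaffians. So $\cM$ is the usual graph closure defining the space of complete quadrics, respectively complete skew-forms. In case (G) with ${\rm rk}\,V=r$ it is the space of complete collineations.

Over an algebraically closed field $\KK$, the {\it Hilbert quotient} $X_\KK\hq\Gm$ is the closure in ${\rm Hilb}(X_\KK)$ of the set of closures of general orbits \cite{BS,Kap}. Our main result is a new proof of the following theorem. It contains \cite[Theorem 1.4]{FMW} and the smoothness statements on which that theorem rests.

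\begin{theorem}\label{main}
In each of the cases {\rm(G)}, {\rm(L)}, {\rm(O)}, the following holds.
\begin{enumerate}[label={\rm(\Alph*)}]
\item $\cT$ and $\cM$ are smooth and projective over ${\rm Spec}\,\ZZ$, with geometrically integral fibers.
\item $\pi$ is flat, and the morphism $h:\cM\to{\rm Hilb}(X/\ZZ)$ classifying $\cT\subset X\times\cM$ is a closed immersion.
\item For every algebraically closed field $\KK$, the morphism $h$ identifies $\cM_\KK$ with $X_\KK\hq\Gm$, and $\cT_\KK\to\cM_\KK$ is its universal family.
\end{enumerate}
In particular, the three Hilbert quotients of \cite{Th} and their universal families are smooth in every characteristic.
\end{theorem}

The method also gives the rest of \cite[Theorems 1.1 and 1.2]{FMW}, which is not needed for Theorem \ref{main}.

\begin{theorem}\label{boundary}
In cases {\rm(L)} and {\rm(O)}, put $G={\rm GL}(V^*)$. There are $G\times\Gm$-stable smooth prime divisors $D_1^\pm,\dots,D_r^\pm$ on $\cT$, with simple normal crossings over $\ZZ$, such that the following holds.
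\begin{enumerate}[label={\rm(\Alph*)}]
\item $\pi$ maps $D_1^-$ and $D_1^+$ isomorphically onto $\cM$. Hence it defines an equivariant flat retraction of $\cT$ onto $D_1^-$.
\item $\pi(D_k^-)=\pi(D^+_{r+2-k})=:\check D_k$ for $2\le k\le r$.
\item Over an algebraically closed field of characteristic not $2$, $\cT$ is a toroidal spherical $G$-variety whose open orbit is the complement of the $D_k^\pm$. Its orbit closures are, without repetition, the intersections
\[
\bigcap_{k\in I^+}D_k^+\ \cap\ \bigcap_{k\in I^-}D_k^-,\qquad \min I^++\min I^-\ge r+2,
\]
where $I^\pm\subset\{1,\dots,r\}$ and $\min\emptyset=+\infty$. The variety $\cM$ is wonderful, with boundary divisors $\check D_2,\dots,\check D_r$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main} rests on two observations. The first is that $\cT$ is a line bundle over $\cM$ on the locus $x_0\neq0$, while away from the two ends of the action it is locally a product of smaller examples. A line bundle is smooth as soon as it is smooth off its zero section, so smoothness follows by induction. The second is that every fiber $\pi^{-1}(q)$ contains a point with $x_k\ne0$, and at such a point $q_k=[x_k]$. By flat descent, a family of fibers then determines its classifying map to $\cM$. This makes $h$ a monomorphism and rules out inseparability, with no information about the Hilbert scheme.

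Several ingredients come from earlier work. Lemma \ref{ideals}, which we reprove, is \cite[Lemmas 2.1 and 2.4]{FMW}. The resulting separation of variables is built into the charts of \cite{FW,FMW} and is also used in \cite[\S2]{FMW2}. Our change of chart in Proposition \ref{smooth} plays the role of one pivot in the Gaussian elimination of \cite{Ty,FW}, and a recursion to smaller Grassmannians appears in \cite{Th}. On closed points, $q$ is recovered from its fiber in \cite[Lemma 4.4(d)]{FMW}; see also the map from the normalized Chow quotient to a Grassmannian in \cite{ORSW}. The use of diagonal arcs in \S\ref{sec:boundary} is classical. The simplification comes from closing the induction with the line bundle and from the treatment of $\pi$ and $h$ in \S\ref{sec:hilb}.

In \S\ref{sec:prelim} we recall the standard charts of $X$ and describe $\cT$ over them. We prove part (A) of Theorem \ref{main} in \S\ref{sec:smooth}, and parts (B) and (C) in \S\ref{sec:hilb}. Theorem \ref{boundary} is proved in \S\ref{sec:boundary}.

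\section{Preliminaries}\label{sec:prelim}

We use four general facts about schemes.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item Let $Y\to S$ be a proper morphism of integral noetherian schemes with $S$ normal. If the generic fiber has a rational point, then all fibers are geometrically connected \cite[Tag 0AY8]{St}.
\item A local homomorphism $(A,\mathfrak m)\to B$ of regular local rings is flat if $\dim B=\dim A+\dim B/\mathfrak mB$ \cite[Theorem 23.1]{Mat}.
\item A flat surjective morphism that is locally of finite presentation is an epimorphism of schemes. A proper monomorphism is a closed immersion \cite[Tags 023Q, 04XV]{St}.
\item If a morphism of varieties has geometrically integral generic fiber, then its fibers over a dense open set are geometrically integral \cite[9.7.7]{EGA}.
\end{enumerate}

A {\it coordinate of weight $k$} is one of the standard coordinates on $E_k$. Let $\cI_k\subset\cO_X$ be the ideal generated by these coordinates. Then $\rho$ is the blow-up of $\cI_0\cI_1\cdots\cI_r$. Over an open subset of $X$, it can therefore be computed as a graph closure from any generators of the ideals $\cI_k$.

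A {\it matrix space of rank $s\ge0$} is the affine space $\cA$ over $\ZZ$ of all $s\times s'$ matrices, for some $s'\ge s$, in case (G); of symmetric $s\times s$ matrices in case (L); and of alternating matrices of size $2s$ or $2s+1$ in case (O). In case (O), a {\it $j$-minor} will always mean the Pfaffian of a principal submatrix of size $2j$. The $0$-minor is $1$. In all cases the $(j+1)$-minors lie in the ideal of the $j$-minors. We denote by $\tA$ the blow-up of $\cA$ along the product of the ideals of $j$-minors, $1\le j\le s$.

Let $\Lambda\in X$ be a subspace spanned by basis vectors. Exactly one coordinate $z$ is nonzero at $\Lambda$. We call $U=\{z\ne0\}\subset X$ a {\it chart}, and the weight $l$ of $z$ is the {\it weight} of $U$. The description of $U$ is classical; see \cite{Ch} for spinors. Its points are graphs of linear maps from $\Lambda$ to the span of the remaining basis vectors. With suitable signs, the matrix $A$ of such a map is arbitrary in case (G), symmetric in case (L), and alternating in case (O). The coordinates divided by $z$ are, up to sign, exactly the minors of $A$. Sorting the basis vectors into those of $V$ and those of $V'$ gives
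\begin{equation}\label{blocks}
A=\begin{pmatrix}Z&Y\\Y'&W\end{pmatrix},\qquad
t\cdot A=\begin{pmatrix}t^{-1}Z&Y\\Y'&tW\end{pmatrix},
\end{equation}
with $Y'=\pm Y^T$ in the isotropic cases. The blocks $Z$ and $W$ range over matrix spaces $\cA_Z$ and $\cA_W$ of ranks $l$ and $r-l$, and $U=\cA_Z\times\mathbb A^d\times\cA_W$ for some $d$.

The charts cover $X$. Indeed, given a point $L$ of $X$ over a field, choose basis vectors spanning a complement of $L\cap V'$ in $V'$, and basis vectors spanning a complement of the projection of $L$ in $V$. Together they span a complement of $L$. In the isotropic cases this projection is the annihilator of $L\cap V^*$, so we can take the vectors $e_j^*$ $(j\notin I)$ and $e_i$ $(i\in I)$ for a single set $I$.

\begin{lemma}\label{ideals}
On a chart of weight $l$ and for $j\ge0$, the ideal $\cI_{l+j}$ is generated by the $j$-minors of $W$, and $\cI_{l-j}$ by the $j$-minors of $Z$. In particular, for each point $x$ of $X$, the set $\{k:x_k\ne0\}$ is an interval.
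\end{lemma}

\proofof{Lemma \ref{ideals}}
The ideal $\cI_{l+j}$ is generated by the minors of $A$ of weight $j$ for the action (\ref{blocks}), and these include the $j$-minors of $W$. Conversely, expand a minor of weight $j$ repeatedly along rows and columns that do not meet $W$. It becomes a combination of minors of $W$ whose coefficients are monomials in the entries of $Z,Y,Y'$. These monomials have weight at most $0$, so only $i$-minors of $W$ with $i\ge j$ occur. They lie in the ideal of the $j$-minors. The argument for $Z$ is symmetric. The last assertion holds because the ideals of minors decrease with $j$.
\done

\begin{lemma}\label{product}
For every chart $U$ we have $\rho^{-1}(U)\cong\tA_Z\times\mathbb A^d\times\tA_W$.
\end{lemma}

\proofof{Lemma \ref{product}}
With the generators of Lemma \ref{ideals}, the graph defining $\rho^{-1}(U)$ is the product of $\mathbb A^d$ with the graphs defining $\tA_Z$ and $\tA_W$. All these schemes are flat over $\ZZ$, so the closure of the product is the product of the closures.
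\done

\section{Smoothness by Induction on the Rank}\label{sec:smooth}

For $x\in X^\circ$ and $q=f(x)$, the limits of $(t\cdot x,q)$ as $t\to0$ and $t\to\infty$ are $(q_0,q)$ and $(q_r,q)$. Since $\cT$ is closed and $\cM$ is reduced, $\pi$ has two sections
\begin{equation}\label{sections}
\sigma_0(q)=(q_0,q),\qquad \sigma_r(q)=(q_r,q).
\end{equation}
Let $\cT^0\subset\cT$ be the open set where $x_0\ne0$.

\begin{lemma}\label{bundle}
The morphism $\pi:\cT^0\to\cM$ is the total space of a line bundle. The group $\Gm$ acts on it by scalars, and its zero section is $\{x_1=0\}$.
\end{lemma}

\proofof{Lemma \ref{bundle}}
Let $N\to\cM$ be the line bundle with fiber ${\rm Hom}(q_0,q_1)$ at $q$. Define an equivariant morphism $\psi:\cT^0\to N$ by sending $(x,q)$ to the linear map $x_0\mapsto x_1$.

For a chart $U=\{z\ne0\}$ of weight $0$, put $\cM_U=\{q:z(q_0)\ne0\}$. These open sets cover $\cM$, because $q_0\in X$ by (\ref{sections}). The part of $\cT^0$ over $\cM_U$ is $\rho^{-1}(U)$, a closed subscheme of $U\times\cM_U$. Each entry of the matrix $A$ is $\pm z'/z$ for a coordinate $z'$ of weight $0$ or $1$, and so is a regular function of $\psi(x,q)$. Hence the closed immersion $\rho^{-1}(U)\to U\times\cM_U$ factors through $\psi$, and $\psi$ is a closed immersion. Its image contains all nonzero vectors over the dense set $f(X^\circ)$. As $N$ is integral, $\psi$ is an isomorphism.
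\done

\begin{proposition}\label{smooth}
For every matrix space $\cA$, the blow-up $\tA$ is smooth over $\ZZ$.
\end{proposition}

\proofof{Proposition \ref{smooth}}
We use induction on the rank $r$ of $\cA$. If $r=0$, then $\tA={\rm Spec}\,\ZZ$. If $r=1$, or if $r=2$ in case (L), then $\tA$ is the blow-up of an affine space at the origin, since the determinant generates a principal ideal.

In the remaining cases, realize $\cA$ as the unique chart of weight $0$ of a scheme $X$ of the same type; in case (G) take ${\rm rk}\,V=r$. Then $\tA=\cT^0$ is a line bundle over $\cM$ by Lemma \ref{bundle}. It suffices to prove smoothness off the zero section, that is, over the nonzero matrices.

Every nonzero matrix lies in a chart of weight $l$ with $0<l<r$. In cases (G) and (O), a nonzero entry defines a chart of weight $1$. In case (L), the principal minors define charts, and either some diagonal entry or some principal $2$-minor $-w_{ij}^2$ is nonzero. Over such a chart, $\cT$ is smooth by Lemma \ref{product} and induction, because $l$ and $r-l$ are smaller than $r$.
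\done

\proofof{part (A) of Theorem \ref{main}}
By Lemma \ref{product} and Proposition \ref{smooth}, $\cT$ is smooth. By Lemma \ref{bundle}, so is $\cM$. Since $X^\circ$ has rational points, (F1) shows that the geometric fibers of $\cT\to{\rm Spec}\,\ZZ$ are connected. Their images, the geometric fibers of $\cM$, are connected too. Being smooth, all these fibers are integral.
\done

For every field $\KK$, the nonempty open set $X^\circ_\KK$ is thus dense in $\cT_\KK$. So $\cT_\KK$ and $\cM_\KK$ agree with the closures formed directly over $\KK$.

\section{Geometry of the Fibers and the Hilbert Quotient}\label{sec:hilb}

We need only two properties of the fibers of $\pi$, both set-theoretic.

\begin{lemma}\label{fibers}
Let $\KK$ be an algebraically closed field, $q\in\cM(\KK)$, and $C=\pi^{-1}(q)\subset X_\KK$.
\begin{enumerate}[label={\rm(\alph*)}]
\item $\dim C\le1$.
\item For each $0\le k\le r$, some point of $C$ satisfies $x_k\ne0$.
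\end{enumerate}
\end{lemma}

\proofof{Lemma \ref{fibers}}
(a) Take $x\in C(\KK)$, and let $l$ be the least index with $x_l\ne0$. The point $[x_l]=\lim_{t\to0}t\cdot x$ of $X$ lies in some chart $U=\{z\neq0\}$. Then $z$ has weight $l$ and $x\in U$. The entries of $Z$, of $Y$ and $Y'$, and of $W$ are of the form $\pm z'/z$, where $z'$ has weight $l-1$, $l$, and $l+1$, respectively. Hence at $x$ the block $Z$ vanishes, $Y$ and $Y'$ are determined by $q_l$, and $W$ lies in the image of the line $q_{l+1}$ under a fixed linear map. (If $l=r$, then $W=0$.) So $x$ lies in an affine subspace of $U$ of dimension at most $1$ that depends only on $q$ and $U$. There are finitely many charts, which proves (a).

(b) The scheme $\cM$ is normal and $\pi$ has a section, so $C$ is connected by (F1). It contains $q_0$ and $q_r$ by (\ref{sections}), which settles $k=0$ and $k=r$. Suppose that $0<k<r$ and that $x_k$ vanishes at every point of $C$. By the last assertion of Lemma \ref{ideals}, $C$ is covered by the disjoint closed sets
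\[
\{x_k=\cdots=x_r=0\}\qquad\text{and}\qquad\{x_0=\cdots=x_k=0\}.
\]
The first contains $q_0$ and the second contains $q_r$. This contradicts connectedness.
\done

\proofof{part (B) of Theorem \ref{main}}
The schemes $\cT$ and $\cM$ are regular, integral and of finite type over $\ZZ$, and $\dim\cT=\dim\cM+1$ by Lemma \ref{bundle}. At a closed point of $\cT$, the fiber of $\pi$ therefore has dimension at least $1$, and exactly $1$ by Lemma \ref{fibers}(a). By (F2), $\pi$ is flat at all closed points, hence flat. So $h$ is defined. It is proper because $\cM$ is, and by (F3) it remains to show that $h$ is a monomorphism.

Let $a,b:S\to\cM$ be morphisms with $h\circ a=h\circ b$. This means that $\cT$ pulls back under $a$ and $b$ to the same closed subscheme $C\subset X\times S$. Fix $k$, and let $C_k\subset C$ be the open subscheme where $x_k\ne0$. The projection $p:C_k\to S$ is flat and locally of finite presentation, and it is surjective by Lemma \ref{fibers}(b). Let $a_k,b_k:S\to\PP(E_k)$ be the $k$-th components of $a,b$. Since $x_k\in q_k$ on $\cT$, we have
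\[
a_k\circ p=[x_k]=b_k\circ p
\]
as morphisms $C_k\to\PP(E_k)$. By (F3), $a_k=b_k$. This holds for every $k$, so $a=b$.
\done

\proofof{part (C) of Theorem \ref{main}}
By parts (A) and (B), $h$ embeds $\cM_\KK$ as an integral closed subscheme of ${\rm Hilb}(X_\KK)$, and the universal subscheme restricts to $\cT_\KK$ on it. We only have to identify this image.

The generic fiber of $\cT_\KK\to\cM_\KK$ is integral and, by Lemma \ref{bundle}, has an affine line as an open subscheme. So it is geometrically integral. By (F4), for general $x\in X^\circ(\KK)$ the fiber $\pi^{-1}(f(x))$ is an integral curve. This curve is closed, $\Gm$-stable, and contains the non-fixed point $x$, so it equals $\overline{\Gm\cdot x}$. Thus $h(f(x))=[\,\overline{\Gm\cdot x}\,]$ for general $x$. Since $f$ is dominant onto $\cM_\KK$, the closure of these points is $h(\cM_\KK)$.
\done

\section{Boundary Divisors and Orbits}\label{sec:boundary}

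In this section we are in case (L) or (O). There is then a single chart of weight $0$, and $X^\circ$ is the set of matrices of maximal rank in it.

\subsection{Normal crossings}

For $1\le k\le r$, let $F_k^-$ and $F_k^+$ be the subschemes of $\cT$ cut out by $\cI_k+\cdots+\cI_r$ and $\cI_0+\cdots+\cI_{r-k}$, respectively. By Lemma \ref{ideals}, on each chart either sum equals one of its terms, so $F_k^\pm$ are Cartier divisors. Put $F_k^\pm=0$ for $k\le0$ and define the $G\times\Gm$-stable Cartier divisors
\[
D_k^\pm:=F_k^\pm-2F_{k-1}^\pm+F_{k-2}^\pm .
\]
On a blown-up matrix space $\tA$, define $D_k$ by the same formula from the divisors $F_k$ of the $k$-minors, again with $F_k=0$ for $k\le0$. Over a chart of weight $l$, Lemmas \ref{ideals} and \ref{product} give
\begin{equation}\label{local}
D_k^-={\rm pr}_W^*D_{k-l},\qquad D_k^+={\rm pr}_Z^*D_{k-r+l}.
\end{equation}

Lemma \ref{ideals} also shows that $\cI_j$ cuts out $F_j^-+F_{r-j}^+$ on $\cT$. If $z_j$ is a coordinate of weight $j$, then $z_j(x)$ is an equation of this divisor over the open set $\{z_j(q_j)\ne0\}$ of $\cM$. Hence, for $2\le k\le r$, the divisor $D_k^-+D_{r+2-k}^+$ has equations of the form $z_kz_{k-2}/z_{k-1}^2$, locally on $\cM$. These are $\Gm$-invariant, so by Lemma \ref{bundle} they are rational functions on $\cM$. Different choices differ by units on $\cM$. They define a Cartier divisor $\check D_k$ with
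\begin{equation}\label{pullback}
\pi^*\check D_k=D_k^-+D_{r+2-k}^+ .
\end{equation}

Call a family of Cartier divisors {\it transverse} if they are effective and the intersection of any $j$ of them is either empty or smooth over $\ZZ$ of codimension $j$.

\begin{lemma}\label{snc}
The divisors $D_1^\pm,\dots,D_r^\pm$ are transverse.
\end{lemma}

\proofof{Lemma \ref{snc}}
By (\ref{local}), it is enough to show that $D_1,\dots,D_r$ are transverse on $\tA$ for every matrix space $\cA$ of rank $r\ge1$. We follow the induction of Proposition \ref{smooth}. On the line bundle $\tA=\cT^0$, the divisor $D_1$ is the zero section, and $D_k=\pi^*\check D_k$ for $k\ge2$ by (\ref{local}) and (\ref{pullback}). So we must show that $\check D_2,\dots,\check D_r$ are transverse on $\cM$.

For $r=1$ there is nothing to prove. For $r=2$ in case (L), $\check D_2$ is the conic $w_{11}w_{22}=w_{12}^2$ in $\cM=\PP^2$, which is smooth over $\ZZ$. Otherwise we test transversality on the complement of the zero section. This complement is covered by the preimages of charts of weight $0<l<r$, where (\ref{local}) and induction apply.
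\done

\subsection{Orbits}

\proofof{Theorem \ref{boundary}}
Lemma \ref{snc} gives smoothness and normal crossings. Primality is proved below, together with (C).

The divisor $D_1^-=F_1^-$ is the locus where $x\in\PP(E_0)$, that is, where $x=q_0$. So $D_1^-=\sigma_0(\cM)$, and likewise $D_1^+=\sigma_r(\cM)$. With Theorem \ref{main}(B), this proves (A).

By (\ref{local}), $\sigma_0(\cM)$ meets no $D_k^+$ and $\sigma_r(\cM)$ meets no $D_k^-$. Hence (\ref{pullback}) gives $\sigma_0^*D_k^-=\check D_k=\sigma_r^*D^+_{r+2-k}$. It also shows that $\pi$ maps $D_k^-$ and $D^+_{r+2-k}$ into $\check D_k$. This proves (B).

For (C), work over an algebraically closed field $\KK$ of characteristic not $2$. Put $\beta=(1)$ in case (L) and $\beta=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in case (O). For integers $m_1\le\cdots\le m_r$, consider the matrix
\[
\delta_m={\rm diag}(\tau^{m_1}\beta,\dots,\tau^{m_r}\beta)\in X^\circ\big(\KK((\tau))\big),
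\]
with a zero row and column appended when $n$ is odd in case (O). Let $y_m\in\cT(\KK)$ be its limit as $\tau\to0$.

Every point of $\cT(\KK)$ is the limit of a $\KK((\tau))$-point of $X^\circ$. Such a matrix is congruent under ${\rm GL}_n(\KK[[\tau]])$ to some $\delta_m$, as one sees by pivoting repeatedly on an entry of least valuation. In case (L) this uses that $2$ is invertible, to move the pivot to the diagonal, and that units are squares. Therefore every $G$-orbit contains some $y_m$.

The nonzero coordinates of $\delta_m$ are $\pm\tau^{m_J}$, of weight $|J|$, where $J\subset\{1,\dots,r\}$ and $m_J=\sum_{j\in J}m_j$. So $y_m$ is determined by the sets $J$ that minimize $m_J$, among all subsets and among subsets of each size. It thus depends only on the {\it type} of $m$: the signs $(-,0,+)$ of the $m_k$ and the set of $k$ with $m_k<m_{k+1}$. Put
\[
u_k=\max(m_k,0),\qquad v_k=\max(-m_{r+1-k},0),\qquad u_0=v_0=0.
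\]
Along $\delta_m$, the order of $F_k^-$ is $\min_{|J|\ge k}m_J-\min_Jm_J=u_1+\cdots+u_k$. Similarly the order of $F_k^+$ is $v_1+\cdots+v_k$. Hence the divisors $D_k^-$ and $D_k^+$ through $y_m$ are indexed by
\[
I^-=\{k:u_k>u_{k-1}\},\qquad I^+=\{k:v_k>v_{k-1}\}.
\]
This pair determines the type of $m$, and so determines $y_m$. The positive $m_k$ are those with $k\ge\min I^-$, and the negative ones are those with $k\le r+1-\min I^+$. A pair $(I^+,I^-)$ occurs exactly when these two ranges are disjoint, that is, when $\min I^++\min I^-\ge r+2$.

It follows that the $G$-orbits are exactly the nonempty strata of the boundary, indexed by these pairs. By Lemma \ref{snc}, their closures are the stated intersections. In particular each $D_k^\pm$ is irreducible over $\overline{\mathbb Q}$, and so is prime over $\ZZ$. The orbits in $D_1^-\cong\cM$ are those with $1\in I^-$ and $I^+=\emptyset$. They correspond to all subsets of $\{2,\dots,r\}$, so $\cM$ is wonderful with boundary $\check D_2,\dots,\check D_r$.

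Finally, let $p_k$ be the leading $k$-minor. By Gram--Schmidt reduction, the matrices with $p_1\cdots p_r\ne0$ form one orbit of a triangular Borel subgroup $B\subset G$. So $\cT$ is spherical. A $B$-stable prime divisor other than the $D_k^\pm$ meets $X^\circ$ and misses this orbit. It therefore lies in the closed set $\{p_k(q_k)=0\}$ for some $k$. But $J=\{1,\dots,k\}$ minimizes $m_J$ among subsets of size $k$, so this set contains no $y_m$. The divisor thus contains no $G$-orbit, and $\cT$ is toroidal.
\done

\begin{thebibliography}{99}
\small

\bibitem{BS} A. Bia{\l}ynicki-Birula and A. J. Sommese, A conjecture about compact quotients by tori, Adv. Stud. Pure Math. 8 (1987), 59--68.

\bibitem{Ch} C. Chevalley, {\it The algebraic theory of spinors}, Columbia University Press, 1954.

\bibitem{DP} C. De Concini and C. Procesi, Complete symmetric varieties, in {\it Invariant theory (Montecatini, 1982)}, Lecture Notes in Math. 996, Springer, 1983, 1--44.

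\bibitem{FMW} H. Fang, A. Massarenti and X. Wu, Canonical blow-ups of Lagrangian and Orthogonal Grassmannians, arXiv:2603.00386.

\bibitem{FMW2} H. Fang, A. Massarenti and X. Wu, Compactifications of spaces of symmetric matrices and pointed Kontsevich spaces of isotropic Grassmannians, arXiv:2603.05808.

\bibitem{FW} H. Fang and X. Wu, Canonical blow-ups of Grassmannians I: How canonical is a Kausz compactification?, Int. Math. Res. Not. 2025, no. 11, rnaf138.

\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV$_3$, Publ. Math. IH\'ES 28 (1966).

\bibitem{Kap} M. Kapranov, Chow quotients of Grassmannians I, Adv. Soviet Math. 16, Part 2 (1993), 29--110.

\bibitem{Ka} I. Kausz, A modular compactification of the general linear group, Doc. Math. 5 (2000), 553--594.

\bibitem{La} D. Laksov, Completed quadrics and linear maps, Proc. Sympos. Pure Math. 46, Part 2 (1987), 371--387.

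\bibitem{Mat} H. Matsumura, {\it Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{ORSW} G. Occhetta, E. A. Romano, L. E. Sol\'a Conde and J. A. Wi\'sniewski, Chow quotients of $\mathbb C^*$-actions, arXiv:2310.18623.

\bibitem{OS} G. Occhetta and L. E. Sol\'a Conde, Chow quotients of $\mathbb C^*$-actions on convex varieties, \'Epijournal G\'eom. Alg\'ebrique 10 (2026), Article 16.

\bibitem{St} The Stacks Project Authors, {\it The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Th} M. Thaddeus, Complete collineations revisited, Math. Ann. 315 (1999), 469--495.

\bibitem{Ty} J. A. Tyrrell, Complete quadrics and collineations in $S_n$, Mathematika 3 (1956), 69--79.

\bibitem{Va} I. Vainsencher, Complete collineations and blowing up determinantal ideals, Math. Ann. 267 (1984), 417--432.

\end{thebibliography}

\end{document}
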